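\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,float,subcaption,hyperref}
\usetikzlibrary{shapes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\tikzset{
  rp/.style={diamond,fill=red,inner sep=2pt},
  bp/.style={circle,fill=blue,inner sep=1.6pt},
  wp/.style={circle,draw,fill=white,inner sep=1.6pt},
  oblique/.style={x={(1cm,0cm)},y={(0.5cm,0.866cm)}}
}
\newcommand{\trigrid}{\foreach \k in {-7,...,7}
  {\draw[dashed,opacity=0.25]
  (-7,\k)--(7,\k) (\k,-7)--(\k,7) (\k+7,-7)--(\k-7,7);}}

\title{A short proof of a Euclidean Ramsey result in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsaturian proved that a red-blue colouring of the plane with no two red points at distance $1$ contains five blue collinear points with unit spacing. This note gives a short elementary proof, which consists of ruling out red pairs at distances $3$, $2$ and $4$.
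\end{abstract}

\section{Introduction}

Euclidean Ramsey theory studies the configurations that cannot be avoided when a Euclidean space is coloured with finitely many colours; see Graham~\cite{graham} for a survey. Write $\mathbb{E}^2\rightarrow(F_1,F_2)$ if every red-blue colouring of the plane contains a red set congruent to $F_1$ or a blue set congruent to $F_2$. An $\ell_m$ is a set of $m$ points on a line, spaced at unit intervals.

Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{erdos} showed that $\mathbb{E}^2\rightarrow(\ell_2,\ell_4)$ and asked about $\ell_5$. Juh\'asz~\cite{juhasz} replaced $\ell_4$ by an arbitrary four-point set, and Tsaturian~\cite{ts} settled the question by proving $\mathbb{E}^2\rightarrow(\ell_2,\ell_5)$. His proof uses six lemmas to determine all possible colourings of a unit triangular lattice in a counterexample.

Two recent results imply Tsaturian's theorem, but need much heavier tools. One is OpenAI's theorem~\cite{openai} that the chromatic number of the plane is at least six, which gives the result by an argument of Szlam~\cite{szlam}. The other is $\mathbb{E}^2\rightarrow(\ell_2,\ell_7)$, obtained by Hoff, Hu and Liu~\cite{hhl} from Fourier analysis, linear programming and a theorem of~\cite{openai} on invariant measures.

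Here Tsaturian's theorem is proved directly, without classifying colourings and without appeal to any earlier result.

\begin{theorem}[Tsaturian~\cite{ts}]\label{main}
Every red-blue colouring of $\mathbb{E}^2$ contains a red $\ell_2$ or a blue $\ell_5$.
\end{theorem}

Several ideas are borrowed. The plan of excluding red pairs at small integer distances was used in dimensions three and higher by Arman and Tsaturian~\cite{at1,at2}, and lattice deductions of the kind made below appear in~\cite{at1,ts}. The closing step on a circle of radius $5$ comes from~\cite{ts}. So does the device of rotating through one angle about two red points at distance $\sqrt3$: in~\cite[Lemma~2.3]{ts} it is applied to two triangles in order to exclude a red configuration of seven points. The new observation is that the same rotations, applied to a single $\ell_5$, exclude a red \emph{pair} at distance $3$. The distances $2$ and $4$ then take a few lines each.

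\section{Proof of Theorem \ref{main}}

Coordinates are taken with respect to two unit vectors at an angle of $60^\circ$. Thus $(a,b)$ has length $\sqrt{a^2+ab+b^2}$, and $(1,0)$, $(0,1)$ and $(1,-1)$ are unit vectors. In the figures, diamonds are red and filled discs are blue.

\begin{lemma}\label{l:three}
If a red-blue colouring of $\mathbb{E}^2$ has no red $\ell_2$ and no blue $\ell_5$, then no two red points are at distance $3$.
\end{lemma}

\begin{proof}
Suppose that $A=(0,0)$ and $B=(3,0)$ are red (Figure~\ref{f:three}(a)). Each of the points $(-1,1)$, $(0,1)$, $(2,1)$, $(3,1)$ is at distance $1$ from $A$ or $B$, and so is blue. The point $C=(1,1)$ completes them to an $\ell_5$, so $C$ is red. By symmetry, its mirror image $D=(2,-1)$ in the line $AB$ is red too. Note that $|CD|=\sqrt3$.

Put $E=(1,0)$, $F=(2,0)$ and $X=(4,0)$, so that $A,E,F,B,X$ form an $\ell_5$. Each of $C$ and $D$ is at distance $\sqrt3$ from $A$ and $B$, and at distance $1$ from $E$ and $F$. Choose $\theta$ with $2\sqrt3\sin(\theta/2)=1$. A rotation through $\theta$ then moves every point at distance $\sqrt3$ from its centre by exactly $1$.

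Rotate $A,E,F,B,X$ anticlockwise through $\theta$ about $C$ (Figure~\ref{f:three}(b)). The images of $A$ and $B$ are blue, being at distance $1$ from $A$ and $B$ respectively. The images of $E$ and $F$ are blue, being at distance $1$ from $C$. Hence the image $X'$ of $X$ is red. For the same reasons, the image $X''$ of $X$ under the anticlockwise rotation through $\theta$ about $D$ is red. If $\rho$ is the linear map that rotates vectors anticlockwise through $\theta$, then
\[
X'-X''=\bigl(C+\rho(X-C)\bigr)-\bigl(D+\rho(X-D)\bigr)=(C-D)-\rho(C-D).
\]
This vector has length $1$ because $|CD|=\sqrt3$. So $X'$ and $X''$ form a red $\ell_2$, a contradiction.
\end{proof}

\begin{figure}[H]
\begin{subfigure}[b]{0.49\linewidth}
\centering
\begin{tikzpicture}[oblique,scale=1.2]
\clip (-1cm,-1.5cm) rectangle (4.5cm,1.6cm);
\trigrid
\draw (-1,1)--(3,1) (0,-1)--(4,-1) (0,0)--(4,0);
\foreach \a/\b in {-1/1,0/1,2/1,3/1,0/-1,1/-1,3/-1,4/-1}
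  {\node[bp] at (\a,\b) {};}
\node[rp,label=below:{$A$}] at (0,0) {};
\node[rp,label=below:{$B$}] at (3,0) {};
\node[rp,label=above:{$C$}] at (1,1) {};
\node[rp,label=below:{$D$}] at (2,-1) {};
\node[bp,label=below:{$E$}] at (1,0) {};
\node[bp,label=below:{$F$}] at (2,0) {};
\node[wp,label=below:{$X$}] at (4,0) {};
\end{tikzpicture}
\caption{}
\end{subfigure}
\begin{subfigure}[b]{0.49\linewidth}
\centering
\begin{tikzpicture}[scale=1.25]
\coordinate (A) at (0,0);
\coordinate (B) at (3,0);
\coordinate (C) at (1.5,0.866);
\coordinate (D) at (1.5,-0.866);
\foreach \k in {0,...,4}{
  \coordinate (P\k) at ({0.7287+0.8333*\k},{-0.6848+0.5528*\k});
  \coordinate (Q\k) at ({-0.2287+0.8333*\k},{-0.9735+0.5528*\k});}
\draw (P0)--(P4) (Q0)--(Q4);
\draw[dotted,thick] (P0)--(A)--(Q0) (P3)--(B)--(Q3)
  (P1)--(C)--(P2) (Q1)--(D)--(Q2) (P4)--(Q4);
\foreach \k in {0,...,3}
  {\node[bp] at (P\k) {}; \node[bp] at (Q\k) {};}
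\node[rp,label=above:{$A$}] at (A) {};
\node[rp,label=below:{$B$}] at (B) {};
\node[rp,label=above:{$C$}] at (C) {};
\node[rp,label=below:{$D$}] at (D) {};
\node[rp,label=above:{$X'$}] at (P4) {};
\node[rp,label=above:{$X''$}] at (Q4) {};
\end{tikzpicture}
\caption{}
\end{subfigure}
\caption{A red pair at distance $3$. Part (b) shows the two rotated copies of $AEFBX$; dotted segments have length $1$.}
\label{f:three}
\end{figure}

\begin{lemma}\label{l:twofour}
If a red-blue colouring of $\mathbb{E}^2$ has no red $\ell_2$ and no blue $\ell_5$, then no two red points are at distance $2$ or $4$.
\end{lemma}

\begin{proof}
By the hypothesis and Lemma~\ref{l:three}, every point at distance $1$ or $3$ from a red point is blue.

Suppose that $A=(-1,0)$ and $B=(1,0)$ are red (Figure~\ref{f:twofour}(a)). Each of $(-2,1)$, $(-1,1)$, $(0,1)$, $(1,1)$ is at distance $1$ from $A$ or $B$, so $C=(2,1)$ is red. By symmetry about the origin, $D=(-2,-1)$ is red. Now the points
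\[
(-2,2),\quad(-1,1),\quad(0,0),\quad(1,-1),\quad(2,-2)
\]
are at distances $3,1,1,1,3$ from $D,A,A,B,C$ respectively. They form a blue $\ell_5$, a contradiction.

Suppose instead that $A=(0,0)$ and $B=(4,0)$ are red (Figure~\ref{f:twofour}(b)). Each of $(-1,1)$, $(0,1)$, $(3,1)$ is at distance $1$ from $A$ or $B$, so $(1,1)$ or $(2,1)$ is red. The reflection that exchanges $A$ and $B$ also exchanges these two points, so assume that $C=(1,1)$ is red. Now the points
\[
(0,3),\quad(1,2),\quad(2,1),\quad(3,0),\quad(4,-1)
\]
are at distances $3,1,1,3,1$ from $A,C,C,A,B$ respectively. They form a blue $\ell_5$, again a contradiction.
\end{proof}

\begin{figure}[H]
\begin{subfigure}[b]{0.49\linewidth}
\centering
\begin{tikzpicture}[oblique]
\clip (-3.1cm,-2.2cm) rectangle (3.1cm,2.2cm);
\trigrid
\draw (-2,1)--(2,1) (-2,-1)--(2,-1);
\draw[very thick,blue] (-2,2)--(2,-2);
\foreach \a/\b in {-2/1,-1/1,0/1,1/1,-1/-1,0/-1,1/-1,2/-1,-2/2,0/0,2/-2}
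  {\node[bp] at (\a,\b) {};}
\node[rp,label=left:{$A$}] at (-1,0) {};
\node[rp,label=right:{$B$}] at (1,0) {};
\node[rp,label=above:{$C$}] at (2,1) {};
\node[rp,label=below:{$D$}] at (-2,-1) {};
\end{tikzpicture}
\caption{}
\end{subfigure}
\begin{subfigure}[b]{0.49\linewidth}
\centering
\begin{tikzpicture}[oblique]
\clip (-1.1cm,-1.35cm) rectangle (5.1cm,3.05cm);
\trigrid
\draw (-1,1)--(3,1);
\draw[very thick,blue] (0,3)--(4,-1);
\foreach \a/\b in {-1/1,0/1,3/1,0/3,1/2,2/1,3/0,4/-1}
  {\node[bp] at (\a,\b) {};}
\node[rp,label=below:{$A$}] at (0,0) {};
\node[rp,label=right:{$B$}] at (4,0) {};
\node[rp,label=below:{$C$}] at (1,1) {};
\end{tikzpicture}
\caption{}
\end{subfigure}
\caption{A red pair $A,B$ at distance $2$ or $4$ forces the blue $\ell_5$ drawn in bold.}
\label{f:twofour}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that some colouring has no red $\ell_2$ and no blue $\ell_5$. The plane is not entirely blue, so let $O$ be a red point. By the assumption and Lemmas~\ref{l:three} and~\ref{l:twofour}, on every ray from $O$ the points at distances $1$, $2$, $3$ and $4$ from $O$ are blue, and hence the point at distance $5$ is red. The whole circle of radius $5$ about $O$ is therefore red. The ends of any chord of length $1$ form a red $\ell_2$, a contradiction.
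\end{proof}

\begin{thebibliography}{9}

\bibitem{at1}
A.~Arman and S.~Tsaturian, A result in asymmetric Euclidean Ramsey theory, \emph{Discrete Math.} \textbf{341} (2018), 1502--1508; arXiv:1702.04799.

\bibitem{at2}
A.~Arman and S.~Tsaturian, Equally spaced collinear points in Euclidean Ramsey theory, arXiv:1705.04640 (2017).

\bibitem{erdos}
P.~Erd\H{o}s, R.~L. Graham, P.~Montgomery, B.~L. Rothschild, J.~Spencer and E.~G. Straus, Euclidean Ramsey theorems.~II, in \emph{Infinite and finite sets (Keszthely, 1973), Vol.~I}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, Amsterdam, 1975, 529--557.

\bibitem{graham}
R.~L. Graham, Euclidean Ramsey theory, in \emph{Handbook of discrete and computational geometry} (J.~E. Goodman and J.~O'Rourke, eds.), 2nd ed., Chapman \& Hall/CRC, Boca Raton, FL, 2004.

\bibitem{hhl}
R.~Hoff, G.~Hu and Y.~Liu, Euclidean Ramsey theory for lines and finite configurations, arXiv:2611.14131 (2026).

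\bibitem{juhasz}
R.~Juh\'asz, Ramsey type theorems in the plane, \emph{J. Combin. Theory Ser.~A} \textbf{27} (1979), 152--160.

\bibitem{openai}
OpenAI, The Euclidean plane is not five-colorable, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem{szlam}
A.~D. Szlam, Monochromatic translates of configurations in the plane, \emph{J. Combin. Theory Ser.~A} \textbf{93} (2001), 173--176.

\bibitem{ts}
S.~Tsaturian, A Euclidean Ramsey result in the plane, \emph{Electron. J. Combin.} \textbf{24}(4) (2017), Paper P4.35; arXiv:1703.10723. Lemma numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
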